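# A short proof of the refinement of the chromatic tower

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chebolu refined the chromatic tower of finite $p$-local spectra by inserting triangulated subcategories defined by Euler characteristics. We prove his theorem in full, using one long exact sequence and an elementary argument with wedge summands. The proof uses neither spectral sequences nor Grothendieck groups. In a separate section we give short proofs of his two companion theorems on Krull–Schmidt decompositions.

## 1. Introduction

### 1.1 Overview

Fix a prime $p$. Let $\mathcal C_0$ be the category of finite $p$-local spectra, and for $n\ge1$ let $\mathcal C_n$ consist of those $X\in\mathcal C_0$ with $K(n-1)_*X=0$. Hopkins and Smith [HS] proved that these are all the non-zero thick subcategories of $\mathcal C_0$. This determines what can be built from a given finite spectrum by cofibres and retracts.

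When retracts are forbidden, Euler characteristics give further obstructions. A triangulated subcategory $\mathcal D\subseteq\mathcal C$ is *dense* if each object of $\mathcal C$ is a summand of an object of $\mathcal D$. Thomason [Th] showed that such subcategories correspond to the subgroups of $K_0(\mathcal C)$. Building on this and on work of Adams, Chebolu [C1, C2] placed a family of dense subcategories between each two consecutive terms of the tower $\mathcal C_0\supset\mathcal C_1\supset\cdots$. Our purpose is to simplify his proof.

### 1.2 Main results

For $X\in\mathcal C_0$ put $\chi_0(X)=\sum_i(-1)^i\dim_{\mathbb Q}H_i(X;\mathbb Q)$. For $n\ge1$ and $X\in\mathcal C_n$ put

$$\chi_n(X)=\sum_i(-1)^i\log_p|BP\langle n-1\rangle_iX|.$$

Let $l_n$ be the least positive value of $\chi_n$ on $\mathcal C_n$. We shall prove that the sum is finite and that $l_n$ exists. For $k\ge0$ set

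$$\mathcal C_n^k=\{X\in\mathcal C_n:\chi_n(X)\in kl_n\mathbb Z\}.$$

The main theorem is the following.

**Theorem A** (Chebolu). *Let $n,k\ge0$.*

1. *$\mathcal C_n^k$ is a triangulated subcategory of $\mathcal C_n$, and it is dense.*
2. *If $k\ne1$, then $\mathcal C_{n+1}\subsetneq\mathcal C_n^k\subsetneq\mathcal C_n$.*
3. *For $n\le1$, the category $\mathcal C_n$ has no dense triangulated subcategories other than the $\mathcal C_n^k$.*

The original proof uses the thick subcategory theorem to show that $\chi_n$ is defined. Its hardest step is the inclusion $\mathcal C_{n+1}\subseteq\mathcal C_n^k$. For this it constructs a Bockstein spectral sequence, checks Boardman's four conditions for convergence, and follows an alternating sum through the pages. Part 3 is then deduced from Thomason's theorem.

We replace the first two steps by Proposition 3.1, in which the long exact sequence for multiplication by $v_n$ gives both the finiteness and the inclusion. We prove part 3 directly. As in [C1], one generalised Moore spectrum at each height is needed to see that $l_n$ exists. Nilpotence theory enters our argument only through this example.

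The closest later work is that of Levy [Le, §7] and Carrick and Hill [CH, §2]. They let the coefficient spectrum vary, and obtain relations between Euler characteristics from cofibre sequences of coefficients. The last line of the proof of Proposition 3.1 is a relation of this kind. The finiteness in that proposition is well known, and Carrick and Hill describe a similar induction for the Real analogues of $BP\langle n\rangle$. The vanishing of $\chi_n$ on $\mathcal C_{n+1}$ also follows from a much deeper calculation of $K_0(\mathcal C_{n+1})[1/p]$ by Burklund and Levy, announced in [Le].

The thesis [C1] contains two further theorems, which are independent of Theorem A. The terminology is recalled in Section 4.

**Theorem B.** *Let $R$ be a commutative noetherian ring and $B$ a finite dimensional graded cocommutative Hopf algebra over a field. Each thick subcategory of perfect complexes over $R$, and each thick ideal of $\operatorname{stmod}(B)$, has a unique Krull–Schmidt decomposition, and $K_0$ splits accordingly. Each non-zero thick ideal of small objects in $K(\operatorname{Proj}B)$ is indecomposable.*

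**Theorem C.** *Let $\mathcal W$ be a wide subcategory of finitely presented modules over a commutative ring $R$. If $R$ is regular and coherent, then $K_0(\mathcal W)\cong K_0(f(\mathcal W))$, where $f(\mathcal W)$ consists of the perfect complexes with homology in $\mathcal W$. If $R$ is noetherian, then $\mathcal W$ has a unique Krull–Schmidt decomposition, and $K_0$ splits accordingly.*

Our proofs of these use no classification of subcategories. As a result we can omit two hypotheses made in [C1]: the tensor product property for $B$, and regularity in the last assertion of Theorem C.

### 1.3 Organisation

Section 2 lists the facts about spectra that we quote, and Section 3 proves Theorem A. Section 4, which can be read separately, proves Theorems B and C. We end with two questions.

## 2. Johnson–Wilson spectra and Euler characteristics

In this section we fix conventions and state three standard facts, all of which are also used in [C1]. Subcategories are full and closed under isomorphism.

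**(F1)** [JW] The connective $BP$-module spectrum $BP\langle n\rangle=BP/(v_{n+1},v_{n+2},\dots)$ has homotopy $\mathbb Z_{(p)}[v_1,\dots,v_n]$, and $BP\langle0\rangle=H\mathbb Z_{(p)}$. For $n\ge1$ there is a cofibre sequence

$$\Sigma^{d}BP\langle n\rangle\xrightarrow{\ v_n\ }BP\langle n\rangle\longrightarrow BP\langle n-1\rangle,\qquad d=2(p^n-1).$$

We write $E(n)$ for the telescope $v_n^{-1}BP\langle n\rangle$, with $v_0=p$.

**(F2)** [Ra, Theorems 2.1(d) and 2.11] A spectrum is $E(n)$-acyclic if and only if it is $K(i)$-acyclic for $0\le i\le n$. For $n\ge1$, a finite $K(n)$-acyclic spectrum is $K(n-1)$-acyclic. Hence $\mathcal C_{n+1}\subseteq\mathcal C_n$, and

$$\mathcal C_{n+1}=\{X\in\mathcal C_0:E(n)_*X=0\}.$$

**(F3)** [HS] For each $n\ge1$ there are positive integers $a_0,\dots,a_{n-1}$ and a spectrum $M_n\in\mathcal C_0$ such that, as $BP_*$-modules,

$$BP_*M_n\cong BP_*/(p^{a_0},v_1^{a_1},\dots,v_{n-1}^{a_{n-1}}).$$

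We let $M_0$ be the $p$-local sphere $S$.

Call a graded $\mathbb Z_{(p)}$-module $A_*$ *finite* if $\bigoplus_iA_i$ is finite, and then put $\chi(A_*)=\sum_i(-1)^i\log_p|A_i|$. In a bounded exact sequence of finite $p$-groups, the alternating sum of the numbers $\log_p|{-}|$ is zero. So if $U\to V\to W$ is a cofibre sequence of $p$-local spectra with finite homotopy, then

$$\chi(\pi_*V)=\chi(\pi_*U)+\chi(\pi_*W).\tag{2.1}$$

## 3. Triangulated subcategories of finite spectra

We first study the functions $\chi_n$. We then locate the subcategories $\mathcal C_n^k$ in the tower, and finally treat the two lowest heights.

### 3.1 The Euler characteristic on $\mathcal C_n$

**Proposition 3.1.** *Let $n\ge0$ and $X\in\mathcal C_0$. Then $X\in\mathcal C_{n+1}$ if and only if $BP\langle n\rangle_*X$ is finite. In that case $\chi_n(X)$ is defined and equals $0$.*

*Proof.* Put $A_*=BP\langle n\rangle_*X$. If $A_*$ is finite, then $v_n$ acts nilpotently on it. So $E(n)_*X=0$, and $X\in\mathcal C_{n+1}$ by (F2).

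Now let $X\in\mathcal C_{n+1}$, and argue by induction on $n$. If $n=0$, then $A_*$ is a finitely generated $\mathbb Z_{(p)}$-module with $A_*\otimes\mathbb Q=0$. Thus it is finite, and $\chi_0(X)=0$.

If $n\ge1$, then $X\in\mathcal C_n$, so $B_*=BP\langle n-1\rangle_*X$ is finite by induction. From (F1) we get the exact sequence

$$\cdots\to B_{i+1}\to A_{i-d}\xrightarrow{\ v_n\ }A_i\to B_i\to\cdots.$$

Since $A_i=0$ for $i\ll0$, ascending induction on $i$ shows that every $A_i$ is finite. For $i\gg0$ we have $B_i=B_{i+1}=0$, so $v_n\colon A_{i-d}\to A_i$ is bijective. Hence, for $i\gg0$,

$$A_i\cong\operatorname{colim}_jA_{i+jd}=E(n)_iX=0.$$

This proves that $A_*$ is finite. As $d$ is even, (2.1) gives

$$\chi_n(X)=\chi(B_*)=\chi(A_*)-(-1)^d\chi(A_*)=0.\qquad\square$$

In particular $\chi_n$ is defined on all of $\mathcal C_n$. It is additive on cofibre sequences, by (2.1) for $n\ge1$ and by counting dimensions for $n=0$. Therefore $\chi_n(X\vee Y)=\chi_n(X)+\chi_n(Y)$ and $\chi_n(\Sigma X)=-\chi_n(X)$. It follows that $\chi_n(\mathcal D)$ is a subgroup of $\mathbb Z$ for every triangulated subcategory $\mathcal D\subseteq\mathcal C_n$.

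**Lemma 3.2.** *The spectrum $M_n$ lies in $\mathcal C_n$, and $\chi_n(M_n)>0$. Hence $l_n$ exists.*

*Proof.* This is clear for $n=0$. For $n\ge1$, the sequence $v_n,v_{n+1},\dots$ is regular on $BP_*M_n$. Coning off these elements in turn gives

$$BP\langle n-1\rangle_*M_n\cong\mathbb Z_{(p)}[v_1,\dots,v_{n-1}]/(p^{a_0},v_1^{a_1},\dots,v_{n-1}^{a_{n-1}}).$$

This is finite, so $M_n\in\mathcal C_n$ by Proposition 3.1. It is non-zero and lies in even degrees, so $\chi_n(M_n)>0$. $\square$

### 3.2 The lattice of triangulated subcategories

*Proof of Theorem A, parts 1 and 2.* Additivity of $\chi_n$ shows that $\mathcal C_n^k$ is triangulated. It is dense because it contains $X\vee\Sigma X$ for every $X\in\mathcal C_n$. It contains $\mathcal C_{n+1}$ by Proposition 3.1.

Since $\chi_n(M_n)\neq0$, the same proposition shows that $M_n\notin\mathcal C_{n+1}$. Thus $M_n\vee\Sigma M_n$ lies in $\mathcal C_n^k$ but not in $\mathcal C_{n+1}$. Finally, if $k\ne1$, a spectrum $X\in\mathcal C_n$ with $\chi_n(X)=l_n$ does not lie in $\mathcal C_n^k$. $\square$

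### 3.3 The categories $\mathcal C_0$ and $\mathcal C_1$

Let $n$ be $0$ or $1$. Let $G$ be the sphere $S$ if $n=0$, and the mod $p$ Moore spectrum if $n=1$. In both cases $\chi_n(G)=1$, so $l_n=1$. The next lemma is the usual Hurewicz argument, which also appears in [C1].

**Lemma 3.3.** *For each $X\in\mathcal C_n$ there are cofibre sequences*

$$\Sigma^{j_t}G\to X_{t-1}\to X_t\qquad(1\le t\le r)$$

*in $\mathcal C_n$, with $X_0=X$ and $X_r=0$.*

*Proof.* For $n=0$, collapse the cells of $X$ one at a time, starting from the bottom.

For $n=1$, the homology $H_*(X;\mathbb Z_{(p)})$ is finite, and we induct on its order. If it vanishes, then $X=0$. Otherwise its lowest non-zero group is isomorphic to $\pi_jX$ for some $j$, by the Hurewicz theorem. An element of order $p$ in $\pi_jX$ extends to a map $\Sigma^jG\to X$, and this map is injective on homology. Its cofibre therefore has homology of smaller order. $\square$

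Now fix a dense triangulated subcategory $\mathcal D\subseteq\mathcal C_n$. The first two parts of the next lemma are familiar from Thomason's work [Th].

**Lemma 3.4.** *Let $X,Y\in\mathcal C_n$.*

- *(a) If $Y$ and $X\vee Y$ lie in $\mathcal D$, so does $X$.*
- *(b) $X\vee\Sigma X\in\mathcal D$.*
- *(c) If $b-a$ is odd, then $\Sigma^aX\vee\Sigma^bX\in\mathcal D$.*

*Proof.* (a) The spectrum $X$ is the cofibre of the inclusion $Y\to X\vee Y$.

(b) Choose $Z$ with $X\vee Z\in\mathcal D$. The self-map $0\vee1_Z$ of $X\vee Z$ has cofibre $X\vee\Sigma X$.

(c) Say $a<b$. The wedges $\bigvee_{i=a}^{b}\Sigma^iX$ and $\bigvee_{i=a+1}^{b-1}\Sigma^iX$ each have an even number of consecutive terms, so they lie in $\mathcal D$ by (b). Now apply (a). $\square$

*Proof of Theorem A, part 3.* We first show that $\mathcal D$ contains every $X\in\mathcal C_n$ with $\chi_n(X)=0$. Take the sequences of Lemma 3.3, and put $W_t=\bigvee_{s>t}\Sigma^{j_s+1}G$. Adding to them the split sequences $\Sigma^{j_t+1}G\to W_{t-1}\to W_t$ gives cofibre sequences

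$$\Sigma^{j_t}G\vee\Sigma^{j_t+1}G\to X_{t-1}\vee W_{t-1}\to X_t\vee W_t.$$

The first term lies in $\mathcal D$ by Lemma 3.4(b), and $X_r\vee W_r=0$. Descending induction on $t$ gives $X\vee W_0\in\mathcal D$.

Since $\sum_t(-1)^{j_t}=\chi_n(X)=0$, the even and odd $j_t$ can be paired off. So $W_0\in\mathcal D$ by Lemma 3.4(c), and $X\in\mathcal D$ by Lemma 3.4(a).

Now write $\chi_n(\mathcal D)=k\mathbb Z$ with $k\ge0$, so that $\mathcal D\subseteq\mathcal C_n^k$. Given $X\in\mathcal C_n^k$, choose $Y\in\mathcal D$ with $\chi_n(Y)=-\chi_n(X)$. Then $X\vee Y\in\mathcal D$ by what we have just proved, and $X\in\mathcal D$ by Lemma 3.4(a). Thus $\mathcal D=\mathcal C_n^k$. $\square$

This completes the proof of Theorem A.

## 4. Krull–Schmidt decompositions

In this section we obtain the decompositions of Theorems B and C together, by sorting indecomposable objects into blocks. Decompositions of this kind were introduced by Krause [K1] for group algebras, and [BKS, BIK] treat them through support theory. Our argument is closest to that of Puthenpurakal [Pu], who also starts from indecomposable objects.

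### 4.1 Blocks

Let $\mathcal T$ be one of three categories: the perfect complexes over a commutative noetherian ring $R$, the category $\operatorname{stmod}(B)$, or the finitely generated $R$-modules. Call a subcategory *admissible* if it is a thick ideal in the first two cases, and if it is *wide* (closed under kernels, cokernels and extensions) in the third. Every thick subcategory of perfect complexes is an ideal, because $R$ generates $\mathcal T$ as a thick subcategory.

A *decomposition* of an admissible $\mathcal A$ is a family of admissible subcategories $\mathcal A_i\subseteq\mathcal A$, with pairwise zero intersections, such that every object of $\mathcal A$ is a finite sum of objects from the $\mathcal A_i$. We call $\mathcal A\neq0$ *indecomposable* if it has no decomposition into two non-zero members. A decomposition is *Krull–Schmidt* if all its members are indecomposable.

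**Lemma 4.1.** *Let $X,Y\in\mathcal T$.*

- *(a) $X$ is a finite sum of indecomposable objects.*
- *(b) An admissible subcategory containing $X$ contains its summands and $X\otimes Y$.*
- *(c) The objects $Z$ with $Z\otimes Y=0$ form an admissible subcategory.*
- *(d) If $X\otimes Y=0$, then $\operatorname{Hom}(X,Y)=0$. In particular, $X\otimes X=0$ forces $X=0$.*

*Proof.* If (a) failed, repeated splitting would give infinitely many non-zero orthogonal idempotents in $\operatorname{End}(X)$. This is impossible, since that ring is a finite algebra over $R$ or over a field, and so is noetherian.

In the triangulated cases (b) and (c) are immediate. For (d), the object $X$ has a dual $DX$, which is a retract of $DX\otimes X\otimes DX$. So $X\otimes Y=0$ gives $DX\otimes Y=0$, and $\operatorname{Hom}(X,Y)\cong\operatorname{Hom}(\mathbf 1,DX\otimes Y)=0$.

For modules, a summand is the kernel of an idempotent, and a presentation of $Y$ exhibits $X\otimes Y$ as the cokernel of a map $X^a\to X^b$. This gives (b). By Nakayama's lemma, $X\otimes Y=0$ exactly when the supports of $X$ and $Y$ are disjoint. This gives (c) and (d). $\square$

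**Proposition 4.2.** *Every admissible $\mathcal A$ has a unique Krull–Schmidt decomposition $(\mathcal A_i)_{i\in I}$, and $K_0(\mathcal A)\cong\bigoplus_iK_0(\mathcal A_i)$.*

*Proof.* Form a graph whose vertices are the indecomposable objects of $\mathcal A$, up to isomorphism, joining $X$ to $Y$ when $X\otimes Y\ne0$. Let $I$ be its set of components. For $J\subseteq I$, let $\mathcal A_J$ consist of the finite sums of vertices from components in $J$.

By (a) and (d), an object $X\in\mathcal A$ lies in $\mathcal A_J$ exactly when $X\otimes Y=0$ for every vertex $Y$ outside those components. So $\mathcal A_J$ is admissible by (c). If $J\cap J'=\emptyset$, any $X\in\mathcal A_J\cap\mathcal A_{J'}$ has $X\otimes X=0$ and is therefore zero. Thus each partition of $I$ gives a decomposition of $\mathcal A$.

Conversely, let $(\mathcal B_\alpha)$ be a decomposition. Each vertex lies in exactly one $\mathcal B_\alpha$. Adjacent vertices lie in the same one, since otherwise (b) would put a non-zero object in two different members. So, by (a) and (b), $\mathcal B_\alpha=\mathcal A_{J_\alpha}$ for a partition $(J_\alpha)$ of $I$.

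Applied to $\mathcal A_J$, this description shows that $\mathcal A_J$ is indecomposable exactly when $J$ has one element. Hence the $\mathcal A_i=\mathcal A_{\{i\}}$ form the only Krull–Schmidt decomposition.

By (d) there are no non-zero maps between different $\mathcal A_i$. So the component $X_i\in\mathcal A_i$ of an object $X$ is functorial, and each exact triangle or short exact sequence is the sum of its components. Summands of exact triangles are exact [Ne, Proposition 1.2.3], and the same holds for short exact sequences. Thus $[X]\mapsto([X_i])_i$ is well defined, and it is inverse to the natural map $\bigoplus_iK_0(\mathcal A_i)\to K_0(\mathcal A)$. $\square$

### 4.2 The remaining assertions

*Proof of Theorem B.* Only the statement about $K(\operatorname{Proj}B)$ is left. Projective and injective $B$-modules coincide. So the small objects of $K(\operatorname{Proj}B)$ are, up to isomorphism, the injective resolutions of bounded complexes of finite dimensional modules [K2, Proposition 2.3]. Such an object is zero if its homology vanishes.

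By the Künneth formula over the ground field, the tensor product of two non-zero small objects is therefore non-zero. Hence any two non-zero thick ideals have non-zero intersection. $\square$

*Proof of Theorem C.* Only the first assertion is left, and here we use the standard truncation argument, as [C1] does. Over a regular coherent ring, every finitely presented module has a finite resolution by finitely generated projectives [Gl, Theorem 6.2.1]. So $f(\mathcal W)$ contains $\mathcal W$ and is closed under homological truncation.

A short exact sequence gives an exact triangle, so $[M]\mapsto[M]$ defines a map $K_0(\mathcal W)\to K_0(f(\mathcal W))$. By the long exact homology sequence, $[X]\mapsto\sum_i(-1)^i[H_iX]$ defines a map in the other direction. The composite on $K_0(\mathcal W)$ is plainly the identity. The other composite is the identity because the truncation triangles build $X$ from the objects $\Sigma^iH_iX$. $\square$

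## 5. Questions

### 5.1 The lower bound for dense subcategories

Levy [Le] proved that $K_0(\mathcal C_2)$ is infinite cyclic for odd $p$ and has torsion for $p=2$. By Thomason's theorem, part 3 of Theorem A therefore extends to $n=2$ exactly when $p$ is odd. One can still ask, as Chebolu does, whether every dense triangulated subcategory of $\mathcal C_n$ contains $\mathcal C_{n+1}$. Proposition 3.1 tests this only against the homomorphism $\chi_n$.

### 5.2 Spectra with non-zero Euler characteristic

Fact (F3) rests on the periodicity theorem, but we use it only to find one $X\in\mathcal C_n$ with $\chi_n(X)\ne0$. Is there a short direct construction of such a spectrum for every $n$ and $p$? It would make Theorem A independent of the nilpotence theorem.
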